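# Sharp Prethermal Lifetimes in Randomly Driven Quantum Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the heating time of a quantum lattice system driven by a fast random sequence of pulses of duration $T$. For random multipolar driving of order $n$, simulations, a golden rule argument and an experiment indicate a lifetime $T^{-(2n+1)}$, whereas the known rigorous estimate is the lower bound $T^{-n}$. We prove the $2n+1$ law from both sides, uniformly in the volume. Every initial state nearly conserves its energy density at shorter times. Conversely, a translation invariant system at positive temperature absorbs a fixed energy density on this time scale, initially at the golden rule rate, unless the drive commutes with the mean Hamiltonian. The method applies to all drives generated by a finite Markov chain. It combines a normal form with martingale estimates, Lieb–Robinson bounds and the Gibbs variational principle.

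**Contents.** 1 Introduction · 2 Stability up to the heating time · 3 Onset of heating · 4 Multipolar drives

## 1 Introduction

An isolated many-body system subjected to a time dependent force is expected to absorb energy until all local structure is lost. Fast driving delays this process and leaves a long *prethermal* window, in which an effective energy is almost conserved. The length of the window depends on the temporal structure of the drive. It is at least exponential in the frequency for periodic drives [1, 10], and at least stretched exponential for analytic quasi-periodic ones [5, 6]. For finitely differentiable quasi-periodic drives, Gallone and Langella [7] proved a polynomial bound, and showed with a family of non-interacting examples that it is almost optimal.

Zhao, Mintert, Moessner and Knolle [18] discovered that prethermalization can survive randomness. Given two Hamiltonians $H_0\pm V$, set
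$$U_0^\pm=e^{-iT(H_0\pm V)},\qquad U_{k+1}^\pm=U_k^\mp U_k^\pm. \tag{1.1}$$
*Random multipolar driving* of order $n$ ($n$-RMD) applies the blocks $U_n^+$ and $U_n^-$ in a sequence chosen by fair coin tosses. On the basis of numerics and of Fermi's golden rule, [18] predicted the lifetime
$$t_*\sim T^{-(2n+1)}. \tag{1.2}$$
This exponent has since been observed on a 78-qubit processor [11].

The rigorous theory has remained far from (1.2). Mori, Zhao, Mintert, Knolle and Moessner [12] proved $t_*\gtrsim T^{-n}$ for every sequence of blocks. They pointed out that this is not the observed scaling, and recovered (1.2) by a non-rigorous application of the golden rule to the first random term of the Magnus expansion. The same gap appears in the recent framework of Sim [16]: for a spectrum vanishing to order $b$, the exponent is $2b+1$ in linear response and $b-1$ non-perturbatively. We know of no rigorous upper bound on $t_*$ for an interacting system.

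In this work we prove (1.2), with no smallness assumption on $V$ and no hypothesis of ergodicity. We consider any drive produced by a finite Markov chain, and attach to it an integer $m$, its *order*, which is $n$ for $n$-RMD. For every initial state, the energy density is almost conserved for $t\ll T^{-(2m+1)}$. Under an explicit non-commutation condition, a translation invariant system started in a Gibbs state gains a small fixed energy density $\varepsilon$ after a mean time
$$\approx\frac{\varepsilon}{\Gamma}\,T^{-(2m+1)},$$
where $\Gamma>0$ is the golden rule rate.

We also show that a static Hamiltonian describes local observables up to times $T^{-(2m+1)/(2d+1)}$ in dimension $d$. The previous time scale for $n$-RMD was $T^{-n/(d+1)}$ [12].

**Ideas of the proof.** We start from the strategy of [7]. Finitely many time dependent conjugations remove the drive up to a polynomially small remainder. This remainder fixes the lifetime, and the bound is attained when it resonates with $H_0$. In [7] the conjugations depend on angles, and the remainder comes from analytic smoothing. Here they depend on the state of the Markov chain, and the homological equation becomes the Poisson equation of the chain. No smoothing is needed. The remainder is a martingale difference of size $T^{m+1}$ per pulse.

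Such a remainder changes the mean energy only at second order, that is by $T^{2m+2}$ per pulse. This gives the exponent $2m+1$.

Being white noise, the remainder also resonates with every transition of $H_0$, so one may hope for optimality in every system. The difficulty is that the absorption rate depends on the state at time $T^{-(2m+1)}$, about which perturbation theory says nothing. We use conservation of entropy instead. A state that has absorbed little energy still almost minimizes the free energy, so its absorption rate is close to that of an equilibrium state. Modular theory then shows that this rate is strictly positive.

**Related literature on averaging and random products.** The splitting into a coboundary and a martingale difference is due to Gordin [8], and our dressed energy is a perturbed test function in the sense of [14]. That centred random errors accumulate quadratically is familiar from randomized quantum simulation [3, 9], where martingales were used in [4]. Those estimates concern the full propagator and grow with the volume. Controlling a state through its relative entropy goes back to Yau [17], and the non-negativity of the rate is a form of passivity [15].

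**Notation.** $\|\cdot\|$ is the operator norm, $|S|$ the cardinality of a set, and $\mathsf S(\rho)$ the von Neumann entropy. We write $\Lambda_L=\mathbb Z^d\cap[-L,L]^d$, and abbreviate "translation invariant" to TI.

### 1.1 Setting and main results

Each site of $\mathbb Z^d$ carries a copy of $\mathbb C^q$. Let $\mathcal A_S$ be the algebra of operators acting on a finite set $S$. The union of these algebras consists of the local observables, and its norm closure is $\mathcal A$.

**Definition 1.1.** An *interaction* is a family $A=\{A_S\}$ of self-adjoint $A_S\in\mathcal A_S$, indexed by the non-empty finite sets. Put
$$\|A\|_\kappa=\sup_x\sum_{S\ni x}e^{\kappa|S|}\|A_S\|,\qquad \mathcal O_\kappa=\{A:\|A\|_\kappa<\infty\},\qquad\mathcal O=\bigcup_{\kappa>0}\mathcal O_\kappa .$$
For $A,B\in\mathcal O$, a finite set $\Lambda$ and a local observable $b$, define
$$A^\Lambda=\sum_{S\subset\Lambda}A_S,\qquad(\mathcal L_AB)_S=\sum_{S_1\cup S_2=S}i[A_{S_1},B_{S_2}],\qquad\delta_Ab=\sum_Si[A_S,b].$$
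We call $A$ *trivial* if $\delta_A=0$. We say that $A$ and $B$ *commute* if $\mathcal L_AB$ is trivial.

**Remark 1.2.** One has $\|A^\Lambda\|\le|\Lambda|\,\|A\|_0$ and $(\mathcal L_AB)^\Lambda=i[A^\Lambda,B^\Lambda]$. By induction on $|S|$, the operators $A^\Lambda$ determine $A$. Identities between interactions can therefore be checked in finite volume. We omit the superscript $\Lambda$ when it is clear. The sets $S$ need not be connected, so $\mathcal O$ contains all summable two-body couplings, including power laws $|x-y|^{-\alpha}$ with $\alpha>d$.

**Definition 1.3.** A *drive* consists of:

- a finite strongly connected directed graph with a root $o$, in which multiple arrows and self-loops are allowed;
- for each arrow $a$, going from $a^-$ to $a^+$, a probability $p_a>0$, with $\sum_{a^-=u}p_a=1$ at each vertex $u$;
- for each arrow $a$, a *pulse* $H_a\in\mathcal O$.

Let $a_1,a_2,\dots$ be the random walk started at $o$. The Hamiltonian on $((j-1)T,jT]$ is $H_{a_j}^\Lambda$, and $U(t)$ is the resulting propagator.

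A *loop* $\gamma=(a_1,\dots,a_\ell)$ is a path from $o$ to $o$. Put $U_a=e^{-iTH_a^\Lambda}$ and $U_\gamma=U_{a_\ell}\cdots U_{a_1}$. The drive has *order at least $m$* if, for each fixed finite $\Lambda$ and any two loops of equal length, $U_\gamma-U_{\gamma'}=O(T^{m+1})$ as $T\to0$.

Every drive has order at least $0$. No uniformity in $\Lambda$ is required in the definition.

Let $\pi$ be the invariant law of the walk on the vertices, and put
$$\mu_a=\pi_{a^-}p_a,\qquad H_0=\sum_a\mu_aH_a .$$
A family $(w_a)$ is *centred* if $\sum_{a^-=u}p_aw_a=0$ for every $u$. We write $w(\gamma)$ for its sum along $\gamma$. By Lemma 2.3 below, a drive of order at least $m$ has a unique centred family $W_a\in\mathcal O$ such that
$$U_\gamma-U_{\gamma'}=-iT^{m+1}\big(W(\gamma)-W(\gamma')\big)^\Lambda+O(T^{m+2}) \tag{1.3}$$
for all $\Lambda$ and all loops of equal length.

For an initial density matrix $\rho$ on $\Lambda$, the energy density and the heating time are
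$$h(t)=|\Lambda|^{-1}\operatorname{tr}\big(U(t)\rho U(t)^*H_0\big),\qquad t_\varepsilon=\inf\{t\ge0:\ h(t)-h(0)\ge\varepsilon\}.$$
Fix $\kappa>0$ with all $H_a\in\mathcal O_\kappa$. The letter $C$ denotes *intensive* constants. These depend only on the graph, the $p_a$, $m$, $\kappa$ and $\max_a\|H_a\|_\kappa$.

**Theorem 1.4 (Prethermalization).** *Consider a drive of order at least $m$. Let $\Lambda$ be finite, $\rho$ arbitrary, $0<T\le1$, $t>0$ and $s=T^{2m+1}t$. Then:*

*(i)* $\;|\Lambda|^{-1}\big\|\mathbb E[U(t)^*H_0U(t)]-H_0\big\|\le C(T+s)$.

*(ii) For every $y>0$,*
$$\mathbb P\Big(\sup_{t'\le t}|h(t')-h(0)|\ge C(T+s)+y\Big)\le2e^{-y^2/(Cs)}.$$

*(iii) If the pulses have finite range, there is a deterministic finite range interaction $H_{\rm eff}$, with $\|H_{\rm eff}-H_0\|_{\kappa/2}\le CT$, such that for every local observable $O$*
$$\mathbb E\,\Big|\operatorname{tr}\rho\big(U(t)^*OU(t)-e^{itH_{\rm eff}}Oe^{-itH_{\rm eff}}\big)\Big|^2\le C_O\big(T^2+T^{2m+1}(1+t)^{2d+1}\big).$$
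*The constant $C_O$ is independent of $\Lambda,\rho,T$ and $t$.*

For the converse, assume that the pulses are TI. Fix $\beta\in(0,\infty]$, with $\beta^{-1}=0$ if $\beta=\infty$. For a TI state $\omega$ on $\mathcal A$ and a TI interaction $A$, let
$$\langle A\rangle_\omega=\sum_{S\ni0}|S|^{-1}\omega(A_S)=\lim_{L\to\infty}|\Lambda_L|^{-1}\omega(A^{\Lambda_L}).$$
The entropy density $\mathsf s(\omega)=\lim_L|\Lambda_L|^{-1}\mathsf S(\omega|_{\Lambda_L})$ exists and is weak-\* upper semicontinuous [2, Section 6.2.4]. Hence the set $\mathcal G_\beta$ of TI states minimizing
$$f(\omega)=\langle H_0\rangle_\omega-\beta^{-1}\mathsf s(\omega)$$
is non-empty and compact. The golden rule rates are defined by
$$R=\frac12\sum_a\mu_a\,\mathcal L_{W_a}^2H_0,\qquad\Gamma_-=\min_{\omega\in\mathcal G_\beta}\langle R\rangle_\omega,\qquad\Gamma_+=\max_{\omega\in\mathcal G_\beta}\langle R\rangle_\omega. \tag{1.4}$$
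In finite volume we put
$$F_\Lambda(\rho)=|\Lambda|^{-1}\big(\operatorname{tr}\rho H_0-\beta^{-1}\mathsf S(\rho)\big),\qquad\mathcal F(\rho)=F_\Lambda(\rho)-\min F_\Lambda .$$
Thus $\mathcal F=0$ for the Gibbs state, or for a ground state if $\beta=\infty$.

**Theorem 1.5 (Golden rule and optimality of the time scale).** *Consider a TI drive of order at least $m$. Then $\Gamma_-\ge0$. For $\beta<\infty$, one has $\Gamma_->0$ if and only if some $W_a$ does not commute with $H_0$.*

*For every $\eta\in(0,1)$ there are $\varepsilon_0>0$ and $L_0$ such that the following holds whenever $\Lambda=\Lambda_L$ with $L\ge L_0$, $T\le\varepsilon_0$ and $\mathcal F(\rho)\le\varepsilon_0$.*

*(i) If $s=T^{2m+1}t\le\varepsilon_0$, then*
$$(\Gamma_--\eta)s-CT\le\mathbb E\,h(t)-h(0)\le(\Gamma_++\eta)s+CT. \tag{1.5}$$

*(ii) If $\eta<\Gamma_-$ and $0<\varepsilon\le\varepsilon_0$, then*
$$\frac{\varepsilon-CT}{\Gamma_++\eta}\le T^{2m+1}\,\mathbb E\,t_\varepsilon\le\frac{\varepsilon+CT}{\Gamma_--\eta}. \tag{1.6}$$

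**Theorem 1.6 (The $2n+1$ law).** *Let $H_0,V\in\mathcal O$.*

*(i) For every $n\ge0$, $n$-RMD is a drive of order at least $n$, with*
$$R=2^{n^2-2n-1}\,\mathcal L_{V_n}^2H_0,\qquad V_n=\mathcal L_{H_0}^nV .$$
*If $H_0$ and $V$ are TI and do not commute, then $\Gamma_->0$ for every $\beta<\infty$. In particular, starting from the Gibbs state, for each small fixed $\varepsilon$ the mean heating time is bounded above and below by multiples of $T^{-(2n+1)}$ as $T\to0$, uniformly in $L\ge L_0$.*

*(ii) Let $\xi_j=1$ for $j\le0$, let $\xi_1,\xi_2,\dots$ be independent fair signs, and put $(\nabla\xi)_j=\xi_j-\xi_{j-1}$. For $r\ge3$, the drive whose $j$-th pulse is $H_0+(\nabla^r\xi)_jV$ has order at least $2$. If $H_0,V$ are TI and $\mathcal L_V^2H_0$ does not commute with $H_0$, then $\Gamma_->0$ for $m=2$ and every $\beta<\infty$. The mean heating time is then of order $T^{-5}$.*

**Remark 1.7 (Comments on Theorems 1.4 and 1.5).**

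1. The law also holds for typical realizations. Fix $\varepsilon$ and assume $\Gamma_->0$. By Theorem 1.4(ii), (1.6) and Markov's inequality, $T^{2m+1}t_\varepsilon$ lies in $[M^{-1},M]$ with probability tending to one as $M\to\infty$, uniformly in small $T$ and large $L$.
2. If $\mathcal G_\beta$ is a single state, then $\Gamma_-=\Gamma_+$, and (1.6) gives the exact prefactor as $\varepsilon\to0$. This is the case at high temperature, and for finite range chains at all $\beta<\infty$ [2, Section 6.2.5].
3. If $H_0$ has eigenvalues $\lambda_k$ with Gibbs weights $w_k$, the thermal expectation of $\frac12\mathcal L_W^2H_0$ is $\sum_{k,l}w_k(\lambda_l-\lambda_k)|W_{kl}|^2$. This is the golden rule for white noise coupled to $W$.
4. We prove absorption of a small energy density, independent of $T$ and $\Lambda$. We do not prove convergence to infinite temperature, which can fail under our hypotheses, for instance when part of the system is decoupled from the drive. The constants $\varepsilon_0$ and $L_0$ come from compactness and are not explicit.

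**Remark 1.8 (Comments on Theorem 1.6).**

1. The condition in (i) is necessary: if $H_0$ and $V$ commute in every volume, $h(t)$ is constant.
2. The case $n=0$ is included. In [12, 18] the heating time of a strong, fully random drive is reported to stay bounded as the frequency grows. Theorem 1.4 shows that this cannot persist as $T\to0$ at fixed amplitude.
3. The sequence in (ii) has power spectrum $|2\sin(\Omega/2)|^{2r}$, which vanishes at $\Omega=0$ to the same order as that of $r$-RMD. Linear response would give $T^{-(2r+1)}$. So the spectrum alone does not determine the exponent, in agreement with the multi-photon picture of [16].

## 2 Stability up to the heating time

### 2.1 Commutator estimates

The following bounds are of a standard type; compare [1, 7].

**Lemma 2.1.** *For $0\le\kappa'<\kappa$ and $r\ge1$,*
$$\|\mathcal L_{A_1}\cdots\mathcal L_{A_r}B\|_{\kappa'}\le r!\Big(\frac4{\kappa-\kappa'}\Big)^r\|A_1\|_\kappa\cdots\|A_r\|_\kappa\|B\|_\kappa. \tag{2.1}$$
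*Moreover, for real $\theta$ and $N\ge1$,*
$$\Big\|e^{i\theta A^\Lambda}B^\Lambda e^{-i\theta A^\Lambda}-\sum_{r<N}\frac{\theta^r}{r!}(\mathcal L_A^rB)^\Lambda\Big\|\le\frac{|\theta|^N}{N!}\,|\Lambda|\,\|\mathcal L_A^NB\|_0. \tag{2.2}$$

*Proof.* Only overlapping sets $S_1,S_2$ contribute to $\mathcal L_AB$. In the sum defining $\|\mathcal L_AB\|_{\kappa'}$ at a site $x$, the pairs with $x\in S_1$ contribute at most
$$2\|B\|_{\kappa'}\sum_{S_1\ni x}|S_1|e^{\kappa'|S_1|}\|A_{S_1}\|\le\frac2{e(\kappa-\kappa')}\|A\|_\kappa\|B\|_\kappa .$$
The pairs with $x\in S_2$ obey the same bound. Apply this $r$ times, lowering $\kappa$ by $(\kappa-\kappa')/r$ at each step, and use $(r/e)^r\le r!$. This gives (2.1). Estimate (2.2) is Taylor's formula, since conjugation by a unitary preserves the norm. ∎

In particular $\mathcal O$ is a real Lie algebra for the bracket $\mathcal L_AB$.

### 2.2 Normal form

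For a function $g$ on the vertices, put $(Pg)_u=\sum_{a^-=u}p_ag_{a^+}$. The chain is irreducible, so the kernel of $1-P$ consists of the constants, and its range consists of the functions with zero $\pi$-average. Hence the Poisson equation
$$(1-P)g=\phi,\qquad g_o=0, \tag{2.3}$$
has a unique solution whenever $\sum_u\pi_u\phi_u=0$. The solution is a real linear combination of the $\phi_u$, so the same holds for functions with values in $\mathcal O$.

We first work with formal power series in $T$. Only finitely many coefficients will enter the estimates.

**Proposition 2.2 (Normal form).** *There are formal series with coefficients in $\mathcal O$,*
$$G_u=\sum_{k\ge1}T^kG_{u,k},\qquad K=\sum_{k\ge0}T^kK_k,\qquad B_a=\sum_{k\ge0}T^{k+1}W_{a,k},$$
*such that $G_o=0$, $K_0=H_0$, the family $(B_a)$ is centred, and in every finite volume*
$$e^{iG_{a^+}}U_ae^{-iG_{a^-}}=e^{-iZ_a},\qquad Z_a=TK+B_a. \tag{2.4}$$
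*Each coefficient is a finite real linear combination of iterated brackets of the pulses. The combination depends only on the graph and the $p_a$.*

*Proof.* For any choice of the $G_u$, the Baker–Campbell–Hausdorff formula writes the left side of (2.4) as $e^{-iZ_a}$. The coefficient of $T^{k+1}$ in $Z_a$ is
$$G_{a^-,k+1}-G_{a^+,k+1}+\Phi_{a,k}.$$
Here $\Phi_{a,0}=H_a$. For $k\ge1$, $\Phi_{a,k}$ is a real combination of iterated brackets of $H_a$ and of the $G_{u,j}$ with $j\le k$, because each bracket contains at least two factors vanishing at $T=0$.

Suppose the $G_{u,j}$ with $j\le k$ have been chosen. Put $K_k=\sum_a\mu_a\Phi_{a,k}$, and let $G_{\cdot,k+1}$ solve (2.3) with
$$\phi_u=K_k-\sum_{a^-=u}p_a\Phi_{a,k}.$$
This function has zero $\pi$-average. Then
$$W_{a,k}:=G_{a^-,k+1}-G_{a^+,k+1}+\Phi_{a,k}-K_k$$
is centred, which completes the induction. ∎

The next lemma identifies the first non-zero term of $B_a$, by an argument of Livšic type.

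**Lemma 2.3.** *If the drive has order at least $m$, then $W_{a,k}=0$ for $k<m$. Moreover $W_a:=W_{a,m}$ is the unique centred family satisfying (1.3).*

*Proof.* We claim that a centred family $w$ vanishes if $w(\gamma)=w(\gamma')$ for all loops of equal length. Applying linear functionals, we may take $w$ real valued. Comparing powers of two loops shows that $w(\gamma)=c|\gamma|$ for a constant $c$, where $|\gamma|$ is the length.

For each vertex $u$, fix a path $\zeta_u$ from $u$ to $o$, and put $g_u=w(\zeta_u)-c|\zeta_u|$. Given an arrow $a$, follow a path from $o$ to $a^-$, and close it either by $\zeta_{a^-}$ or by $a$ and then $\zeta_{a^+}$. Comparing the two loops gives
$$w_a=c+g_{a^-}-g_{a^+}.$$
Since $w$ is centred, $(1-P)g=-c$. Averaging over $\pi$ gives $c=0$. So $g$ is constant and $w=0$, as claimed.

Now suppose $W_{a,k}=0$ for all $a$ and all $k<r$. Multiply (2.4) along a loop of length $\ell$. Since $G_o=0$,
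$$U_\gamma=e^{-i\ell TK}-iT^{r+1}W_{\cdot,r}(\gamma)+O(T^{r+2}).$$
If $r<m$, the definition of order and the claim give $W_{a,r}=0$. By induction we reach $r=m$, where the formula yields (1.3). Uniqueness follows by applying the claim to the difference of two families. ∎

### 2.3 Slow heating

From now on the drive has order at least $m$, so that $B_a=T^{m+1}W_a+O(T^{m+2})$. Let $R$ be as in (1.4). Its definition does not require translation invariance.

**Proposition 2.4 (Dressed energy).** *There are interactions $E_u$, polynomial in $T$, such that for $T\le1$ and every finite $\Lambda$*
$$\|E_u^\Lambda-H_0^\Lambda\|\le CT|\Lambda|, \tag{2.5}$$
$$\|U_a^*E_{a^+}^\Lambda U_a-E_{a^-}^\Lambda\|\le CT^{m+1}|\Lambda|, \tag{2.6}$$
$$\Big\|\sum_{a^-=u}p_aU_a^*E_{a^+}^\Lambda U_a-E_u^\Lambda-T^{2m+2}R^\Lambda\Big\|\le CT^{2m+3}|\Lambda|. \tag{2.7}$$

*Proof.* Put $R_u=\frac12\sum_{a^-=u}p_a\mathcal L_{W_a}^2H_0$. Its $\pi$-average is $R$, so we can let $g$ solve (2.3) with $\phi_u=R_u-R$. Define the formal series
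$$\widehat E_u=e^{-\mathcal L_{G_u}}K+T^{2m+2}g_u .$$
Let $E_u$ be its truncation at degree $2m+2$. Then (2.5) follows from (2.1).

By (2.4), $e^{T\mathcal L_{H_a}}e^{-\mathcal L_{G_{a^+}}}=e^{-\mathcal L_{G_{a^-}}}e^{\mathcal L_{Z_a}}$. Since $\mathcal L_{Z_a}K=\mathcal L_{B_a}K$,
$$e^{\mathcal L_{Z_a}}K-K=\sum_{r\ge1}\frac1{r!}(T\mathcal L_K+\mathcal L_{B_a})^{r-1}\mathcal L_{B_a}K .$$
We sort the terms by their degree in $B_a$. The only nonlinear term with $r=2$ is
$$\tfrac12\mathcal L_{B_a}^2K=\tfrac12T^{2m+2}\mathcal L_{W_a}^2H_0+O(T^{2m+3}).$$
The nonlinear terms with $r\ge3$ contain two factors $O(T^{m+1})$ and at least one further factor $O(T)$. They are therefore $O(T^{2m+3})$. Consequently
$$e^{T\mathcal L_{H_a}}\widehat E_{a^+}-\widehat E_{a^-}=N_a+T^{2m+2}\Big(\tfrac12\mathcal L_{W_a}^2H_0+g_{a^+}-g_{a^-}\Big)+O(T^{2m+3}), \tag{2.8}$$
where
$$N_a=e^{-\mathcal L_{G_{a^-}}}\sum_{r\ge1}\frac{T^{r-1}}{r!}\mathcal L_K^{r-1}\mathcal L_{B_a}K=O(T^{m+1}).$$
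The series $N_a$ is the image of $B_a$ under a linear map that depends only on $a^-$. Hence $(N_a)$ is centred. The average of (2.8) over the arrows leaving $u$ is thus
$$T^{2m+2}\big(R_u-((1-P)g)_u\big)+O(T^{2m+3})=T^{2m+2}R+O(T^{2m+3}).$$

To turn these formal identities into estimates, apply (2.2), with $A=H_a$, $\theta=T$ and $N=2m+3$, to each coefficient of $E_{a^+}$. It shows that $U_a^*E_{a^+}^\Lambda U_a-E_{a^-}^\Lambda$ differs from the truncation of (2.8) at degree $2m+2$ by at most $CT^{2m+3}|\Lambda|$ in norm. All the coefficients involved have intensive norms, by (2.1). This proves (2.6) and (2.7). ∎

*Proof of Theorem 1.4(i) and (ii).* Let $u_0=o$ and $u_j=a_j^+$, and define
$$\rho_j=U(jT)\rho U(jT)^*,\qquad X_j=|\Lambda|^{-1}\operatorname{tr}(\rho_jE_{u_j}),\qquad\mathsf r(\sigma)=|\Lambda|^{-1}\operatorname{tr}(\sigma R).$$
Write $\mathbb E_j$ for the expectation conditional on $a_1,\dots,a_j$. The function $h$ is Lipschitz, with constant at most $\max_a\|\mathcal L_{H_a}H_0\|_0$. Proposition 2.4 therefore gives
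$$|X_j-h(t')|\le CT\quad\text{if }|t'-jT|\le T, \tag{2.9}$$
$$|X_{j+1}-X_j|\le CT^{m+1},\qquad\big|\mathbb E_j(X_{j+1}-X_j)-T^{2m+2}\mathsf r(\rho_j)\big|\le CT^{2m+3}. \tag{2.10}$$

Let $N=\lfloor t/T\rfloor$, so that $NT^{2m+2}\le s$. Since $|\mathsf r|\le C$, for $j\le N$ we can write $X_j-X_0$ as a predictable part bounded by $Cs$, plus a martingale with increments bounded by $CT^{m+1}$.

Taking expectations and using (2.9) gives $|\mathbb E\,h(t)-h(0)|\le C(T+s)$. The supremum over $\rho$ yields (i). By the maximal Azuma–Hoeffding inequality, the martingale reaches modulus $y$ within $N$ steps with probability at most $2\exp(-y^2/(CNT^{2m+2}))$. This yields (ii). ∎

### 2.4 Dynamics of local observables

Suppose the pulses have finite range. Then so does each coefficient in Proposition 2.2. Define
$$H_{\rm eff}=\sum_{k\le2m}T^kK_k,\qquad\widetilde G_u=\sum_{k\le2m+1}T^kG_{u,k},\qquad Y_a(T)=e^{iTH_{\rm eff}}e^{i\widetilde G_{a^+}}U_ae^{-i\widetilde G_{a^-}} .$$

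**Lemma 2.5.** *There is $T_1>0$, independent of $\Lambda$, such that for $T\le T_1$, $S\subset\Lambda$ and $b\in\mathcal A_S$,*
$$\|Y_a^*bY_a-b\|\le CT^{m+1}|S|\,\|b\|,\qquad\Big\|\sum_{a^-=u}p_aY_a^*bY_a-b\Big\|\le CT^{2m+2}|S|^2\|b\| .$$

*Proof.* Write $Y_a=e^{-iA_1}\cdots e^{-iA_4}$, where each $A_j$ is a polynomial in $T$ vanishing at $0$. Then $i\partial_TY_a=M_a^\Lambda Y_a$, with
$$M_a=\sum_{j=1}^4e^{-\mathcal L_{A_1}}\cdots e^{-\mathcal L_{A_{j-1}}}\int_0^1e^{-y\mathcal L_{A_j}}\,\partial_TA_j\,dy .$$
By (2.1), this is a power series in $T$ that converges absolutely in $\mathcal O_{\kappa'}$, $\kappa'=\kappa/2$, for $T\le T_1$.

By (2.4), $Y_a=e^{iTK}e^{-i(TK+B_a)}+O(T^{2m+2})$ as a formal series. Modulo $T^{2m+2}$, this is $1$ plus a term linear in $B_a$. So the coefficients of $M_a$ of degree less than $m$ vanish, and those of degree at most $2m$ are centred. Hence
$$\|M_a\|_{\kappa'}\le CT^m,\qquad\Big\|\sum_{a^-=u}p_aM_a\Big\|_{\kappa'}\le CT^{2m+1}.$$

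In the rest of the proof, $\delta_M$ stands for $i[M^\Lambda,\cdot\,]$. Counting overlapping supports as in Lemma 2.1 gives
$$\|\delta_Mb\|\le2|S|\,\|M\|_{\kappa'}\|b\|,\qquad\|\delta_{M'}\delta_Mb\|\le C|S|^2\|M\|_{\kappa'}\|M'\|_{\kappa'}\|b\| .$$
Since $Y_a(0)=1$, Duhamel's formula and its iterate read
$$\begin{aligned}Y_a(T)^*bY_a(T)-b&=\int_0^TY_a(\theta)^*\big(\delta_{M_a(\theta)}b\big)Y_a(\theta)\,d\theta\\&=\int_0^T\delta_{M_a(\theta)}b\,d\theta+\int_0^T\!\!\int_0^\theta Y_a(\theta')^*\big(\delta_{M_a(\theta')}\delta_{M_a(\theta)}b\big)Y_a(\theta')\,d\theta'\,d\theta .\end{aligned}$$
The first line gives the first estimate. The average of the second line gives the second. ∎

*Proof of Theorem 1.4(iii).* We may assume $T\le T_1$, since otherwise the bound holds by enlarging $C_O$. Put $O(y)=e^{iyH_{\rm eff}}Oe^{-iyH_{\rm eff}}$.

We use the Lieb–Robinson bound for finite range interactions in the following standard form [13]. One can write $O(y)=\sum_{r\ge0}O_r$, where $O_r$ is supported on at most $C_O(1+|y|+r)^d$ sites and $\|O_r\|\le C_Oe^{-r}$. The constant is uniform in $\Lambda$ and in $T\le1$. Summing over $r$, Lemma 2.5 holds for $b=O(y)$, $0\le y\le t$, with $|S|^k\|b\|$ replaced by $C_O(1+t)^{kd}$ for $k=1,2$.

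Let $N=\lfloor t/T\rfloor$, $\widetilde U_0=1$ and $\widetilde U_j=e^{-iTH_{\rm eff}}Y_{a_j}\widetilde U_{j-1}$. Since $\widetilde G_o=0$, we have $U(NT)=e^{-i\widetilde G_{u_N}}\widetilde U_N$. Define
$$D_j=\widetilde U_j^*\,O((N-j)T)\,\widetilde U_j .$$
Then $D_0$ is within $C_OT$ of $O(t)$ in norm, and $D_N$ is within $C_OT$ of $U(t)^*OU(t)$. Moreover
$$D_j-D_{j-1}=\widetilde U_{j-1}^*\big(Y_{a_j}^*b_jY_{a_j}-b_j\big)\widetilde U_{j-1},\qquad b_j=O((N-j+1)T),$$
and $b_j$ is deterministic. So the increments of $\operatorname{tr}\rho D_j$ are bounded by $C_OT^{m+1}(1+t)^d$, and their conditional means by $C_OT^{2m+2}(1+t)^{2d}$.

Put $\vartheta=T^{2m+1}(1+t)^{2d+1}$. The predictable part of $\operatorname{tr}\rho(D_N-D_0)$ is at most $C_O\vartheta$, and the martingale part has second moment at most $C_O\vartheta$. The quantity to be estimated is thus at most $C_O(T^2+\vartheta+\vartheta^2)$. It is also at most $4\|O\|^2$, so the term $\vartheta^2$ can be dropped. ∎

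## 3 Onset of heating

In this section all interactions are TI and $\Lambda=\Lambda_L$. Theorem 1.5 rests on the following static statement.

**Proposition 3.1.**

*(i) For every $\eta>0$ there are $\varepsilon_1>0$ and $L_0$ such that, for $L\ge L_0$ and every density matrix $\sigma$,*
$$\mathcal F(\sigma)\le\varepsilon_1\quad\Longrightarrow\quad\Gamma_--\eta\le\mathsf r(\sigma)\le\Gamma_++\eta .$$

*(ii) One has $\Gamma_-\ge0$. For $\beta<\infty$, $\Gamma_->0$ if and only if some $W_a$ does not commute with $H_0$.*

We first deduce the theorem, and then prove the proposition in Sections 3.1 and 3.2.

*Proof of Theorem 1.5.* The assertions on $\Gamma_-$ are Proposition 3.1(ii). Take $\varepsilon_1$ and $L_0$ from Proposition 3.1(i), with $\eta/2$ in place of $\eta$. Choose $\varepsilon_0\le1$ with $C\varepsilon_0\le\eta/2$ and $(2+2C)\varepsilon_0\le\varepsilon_1$, where $C$ dominates the constants in Theorem 1.4(i) and (2.10).

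Each realization of the dynamics is unitary and preserves the entropy. Therefore
$$\mathcal F(\rho_j)=\mathcal F(\rho)+h(jT)-h(0). \tag{3.1}$$

*Item (i).* Let $jT\le t$. By convexity of $\mathcal F$, (3.1) and Theorem 1.4(i),
$$\mathcal F(\mathbb E\rho_j)\le\varepsilon_0+C(T+s)\le\varepsilon_1 .$$
Since $\mathsf r$ is linear, (2.10) and Proposition 3.1(i) give
$$(\Gamma_--\eta)T^{2m+2}\le\mathbb E(X_{j+1}-X_j)\le(\Gamma_++\eta)T^{2m+2}.$$
Summing over $j<\lfloor t/T\rfloor$ and using (2.9) proves (1.5).

*Item (ii).* The random variable $N=\lceil t_\varepsilon/T\rceil$ is a stopping time, because $\{N\le j\}=\{t_\varepsilon\le jT\}$. On the event $\{j<N\}$, identity (3.1) gives $\mathcal F(\rho_j)\le2\varepsilon_0\le\varepsilon_1$. On this event, therefore,
$$(\Gamma_--\eta)T^{2m+2}\le\mathbb E_j(X_{j+1}-X_j)\le(\Gamma_++\eta)T^{2m+2}.$$
For an integer $M$, summing over $j<N\wedge M$ yields
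$$(\Gamma_--\eta)T^{2m+2}\,\mathbb E(N\wedge M)\le\mathbb E(X_{N\wedge M}-X_0)\le(\Gamma_++\eta)T^{2m+2}\,\mathbb E(N\wedge M). \tag{3.2}$$
By (2.9), the middle term is at most $\varepsilon+CT$. Hence $\mathbb EN<\infty$.

Since $h$ is continuous, $h(t_\varepsilon)-h(0)=\varepsilon$, and so $|X_N-X_0-\varepsilon|\le CT$. The $X_j$ are uniformly bounded, so we may let $M\to\infty$ in (3.2). Together with $t_\varepsilon\le NT<t_\varepsilon+T$, this proves (1.6). ∎

The conclusion does not depend on starting from a mixed state.

**Corollary 3.2.** *Let $\beta<\infty$, and let $\eta,L,T,t$ be as in Theorem 1.5(i). In any orthonormal eigenbasis of $H_0^\Lambda$, the eigenstates for which (1.5) fails have total Gibbs weight at most $2e^{-\beta\varepsilon_0|\Lambda|}$.*

*Proof.* Suppose the eigenstates violating the lower bound have total weight $w>0$. Let $\rho$ be the Gibbs state conditioned on them. By linearity, $\rho$ violates the lower bound too, so $\mathcal F(\rho)>\varepsilon_0$. On the other hand, $\beta|\Lambda|\mathcal F(\rho)$ is the relative entropy of $\rho$ with respect to the Gibbs state, which equals $-\ln w$. The upper bound is treated in the same way. ∎

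### 3.1 States of small free energy

Given a density matrix $\sigma$ on $\Lambda_L$, tile $\mathbb Z^d$ by translates of $\Lambda_L$ and put a copy of $\sigma$ on each tile. Averaging this product state over the translations by $x\in\Lambda_L$ gives a TI state $\omega_\sigma$. For every TI interaction $A\in\mathcal O$,
$$\Big|\langle A\rangle_{\omega_\sigma}-\frac{\operatorname{tr}\sigma A}{|\Lambda_L|}\Big|\le\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}\ \sum_{S\ni x,\ S\not\subset\Lambda_L}\|A_S\|=:\theta_L(A), \tag{3.3}$$
and $\theta_L(A)\to0$ as $L\to\infty$.

Concavity of the entropy, and its additivity over tiles, give $\mathsf s(\omega_\sigma)\ge\mathsf S(\sigma)/|\Lambda_L|$. Thus
$$f(\omega_\sigma)\le F_{\Lambda_L}(\sigma)+\theta_L(H_0). \tag{3.4}$$
Conversely, $F_{\Lambda_L}(\omega|_{\Lambda_L})\to f(\omega)$ for each TI state $\omega$. The two facts together show that
$$\min F_{\Lambda_L}\to\min f,\qquad\mathcal F(\omega|_{\Lambda_L})\to0\quad\text{for }\omega\in\mathcal G_\beta. \tag{3.5}$$

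*Proof of Proposition 3.1(i).* If the statement fails, there are $L_k\to\infty$ and states $\sigma_k$ with $\mathcal F(\sigma_k)\to0$ and $\mathsf r(\sigma_k)\notin[\Gamma_--\eta,\Gamma_++\eta]$. Along a subsequence, $\omega_{\sigma_k}$ converges weak-\* to a TI state $\omega$.

By (3.4), (3.5) and the lower semicontinuity of $f$, we have $\omega\in\mathcal G_\beta$. By (3.3), $\mathsf r(\sigma_k)\to\langle R\rangle_\omega\in[\Gamma_-,\Gamma_+]$. This is a contradiction. ∎

### 3.2 Positivity of the rate

Fix $\omega\in\mathcal G_\beta$, and define $Q(A,B)=\langle\mathcal L_A\mathcal L_BH_0\rangle_\omega$. Then
$$\langle R\rangle_\omega=\frac12\sum_a\mu_aQ(W_a,W_a). \tag{3.6}$$

**Lemma 3.3.** *The form $Q$ is symmetric and non-negative.*

*Proof.* Conjugating $\omega|_{\Lambda_L}$ by $e^{-i\theta A}$ does not change its entropy, and the new state has $\mathcal F\ge0$. Expand its energy by (2.2), and let $L\to\infty$ using (3.5). For all real $\theta$ we obtain
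$$\theta\,\langle\mathcal L_AH_0\rangle_\omega+\frac{\theta^2}2Q(A,A)\ge-\frac{|\theta|^3}6\|\mathcal L_A^3H_0\|_0 .$$
Hence $\langle\mathcal L_AH_0\rangle_\omega=0$ and $Q(A,A)\ge0$, for every $A$. By the Jacobi identity,
$$Q(A,B)-Q(B,A)=\langle\mathcal L_{\mathcal L_AB}H_0\rangle_\omega=0 . \qquad ∎$$

For a self-adjoint local observable $b$, let $\tilde b$ be the TI interaction formed by the translates of $b$. We shall use the identities
$$\langle\mathcal L_AB\rangle_\omega=\sum_{S\ni0}|S|^{-1}\omega(\delta_AB_S),\qquad\langle\mathcal L_A\tilde b\rangle_\omega=\omega(\delta_Ab). \tag{3.7}$$
In the first, both sides are absolutely convergent sums of $\omega(i[A_{S_1},B_{S_2}])$, in which each translation class of pairs $(S_1,S_2)$ has total weight one. The second is a special case.

**Lemma 3.4.** *If $\mathcal L_H^2A$ is trivial, then $\mathcal L_HA$ is trivial.*

*Proof.* Let $\tau$ be the tracial state on $\mathcal A$, and put $\operatorname{cov}(b,b')=\tau(bb')-\tau(b)\tau(b')$. The covariance vanishes for disjoint supports. Hence the limit
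$$(A,B):=\lim_{L\to\infty}\frac{\operatorname{cov}(A^{\Lambda_L},B^{\Lambda_L})}{|\Lambda_L|}=\sum_{S\ni0}\frac1{|S|}\sum_{S'\cap S\ne\emptyset}\operatorname{cov}(A_{S'},B_S)$$
exists. It is a symmetric non-negative form, and cyclicity of the trace gives $(\mathcal L_HA,B)=-(A,\mathcal L_HB)$. We need two further properties.

First, if $B$ is trivial, then $(B,A)=0$ for every $A$. Indeed, $\sum_{S'\cap S\neq\emptyset}B_{S'}$ commutes with $\mathcal A_S$. Averaging over the unitaries of $\mathcal A_S$ shows that it has zero covariance with every element of $\mathcal A_S$.

Second, if $(B,B)=0$, then $B$ is trivial. Indeed, let $b,b'$ be self-adjoint and local, and put $c=i[b,b']$. By the Cauchy–Schwarz inequality,
$$0=(B,\tilde c)=\sum_S\tau\big(B_S\,i[b,b']\big)=\tau\big((\delta_Bb)\,b'\big).$$
Since $b'$ is arbitrary and $\tau$ is faithful, $\delta_Bb=0$.

If $\mathcal L_H^2A$ is trivial, the first property gives $(\mathcal L_HA,\mathcal L_HA)=-(A,\mathcal L_H^2A)=0$. The second property concludes the proof. ∎

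We now use three classical facts from [2].

- **(a)** For a TI interaction $A\in\mathcal O$, the derivation $\delta_A$ on local observables is closable. Its closure generates a strongly continuous group $\alpha^A$ of automorphisms of $\mathcal A$ [2, Theorem 6.2.4].
- **(b)** For $\beta<\infty$, every $\omega\in\mathcal G_\beta$ is a $\beta$-KMS state for $\alpha^{H_0}$ [2, Theorem 6.2.42].
- **(c)** If a state is $\beta$-KMS, with $0<\beta<\infty$, for two strongly continuous groups of automorphisms of $\mathcal A$, then the groups coincide. This is uniqueness of the modular group [2, Corollaries 5.3.4 and 5.3.9, Theorem 5.3.10], combined with the simplicity of $\mathcal A$, which makes the GNS representation faithful.

**Lemma 3.5.** *Let $\beta<\infty$. Then $Q(W,W)=0$ if and only if $W$ commutes with $H_0$.*

*Proof.* Put $J=\mathcal L_WH_0$, so that $Q(B,W)=-\langle\mathcal L_JB\rangle_\omega$ for every $B$. If $J$ is trivial, (3.7) gives $Q(W,W)=0$.

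Conversely, suppose $Q(W,W)=0$. Lemma 3.3 and the Cauchy–Schwarz inequality give $Q(\tilde b,W)=0$ for every self-adjoint local $b$. By (3.7), this means $\omega(\delta_Jb)=0$. By (a), it follows that $\omega\circ\alpha^J_y=\omega$ for all $y$.

By (b), $\omega$ is $\beta$-KMS for $\alpha^{H_0}$. Being $\alpha^J$-invariant, it is also $\beta$-KMS for the group $t\mapsto\alpha^J_{-y}\alpha^{H_0}_t\alpha^J_y$. By (c), the groups $\alpha^J$ and $\alpha^{H_0}$ commute.

We now pass to the generators, writing $\delta_J$ and $\delta_{H_0}$ for the closures. For local $b$, the element $\delta_Jb$ is a series of local terms $b_k\in\mathcal A_{S_k}$ with $\sum_k|S_k|\,\|b_k\|<\infty$. It therefore lies in the domain of $\delta_{H_0}$, which acts on it term by term. The same holds with $J$ and $H_0$ exchanged.

Since the groups commute, $\delta_J\alpha^{H_0}_tb=\alpha^{H_0}_t\delta_Jb$. Differentiating at $t=0$, and using that $\delta_J$ is closed, we obtain $\delta_J\delta_{H_0}b=\delta_{H_0}\delta_Jb$. By the Jacobi identity, $\mathcal L_{H_0}J=-\mathcal L_{H_0}^2W$ is trivial. Lemma 3.4 shows that $\mathcal L_{H_0}W$ is trivial. ∎

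*Proof of Proposition 3.1(ii).* By (3.6) and Lemma 3.3, $\langle R\rangle_\omega\ge0$ on $\mathcal G_\beta$. Let $\beta<\infty$. All $\mu_a$ are positive, so Lemma 3.5 shows that $\langle R\rangle_\omega=0$ exactly when every $W_a$ commutes with $H_0$. The minimum defining $\Gamma_-$ is attained, and the claim follows. ∎

## 4 Multipolar drives

It remains to compute the order and the family $W_a$ in the two cases of Theorem 1.6. The expansions below are in a fixed finite volume.

*Proof of Theorem 1.6(i).* Take the graph formed by two cycles of length $2^n$ meeting only at $o$. Each is entered with probability $\frac12$. Label their arrows by the pulses of $U_n^+$ and $U_n^-$. The two blocks carry opposite signs of $V$, so the mean Hamiltonian is $H_0$. The two arrows $a_\pm$ leaving $o$ have $\mu_{a_\pm}=2^{-n-1}$.

Let $\Delta_k=U_k^+-U_k^-$. Then $\Delta_0=-2iTV+O(T^2)$, and (1.1) gives $\Delta_{k+1}=[U_k^-,\Delta_k]$. We have $U_0^-=1-iT(H_0-V)+O(T^2)$, and $U_k^-=1-i2^kTH_0+O(T^2)$ for $k\ge1$. Since $[V,V]=0$, induction yields
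$$\Delta_n=-2i\,T^{n+1}(-1)^n\,2^{n(n-1)/2}\,V_n+O(T^{n+2}).$$
Loops of equal length are products of the same number of blocks. So the order is at least $n$.

A centred family vanishes on all arrows except $a_\pm$, where it takes opposite values. Applying (1.3) to the two cycles gives
$$W_{a_\pm}=\pm(-1)^n\,2^{n(n-1)/2}\,V_n .$$
Inserting this in (1.4) gives $R=2^{n^2-2n-1}\mathcal L_{V_n}^2H_0$.

Finally, let $H_0$ and $V$ be TI. If $V_n$ commutes with $H_0$, then $\mathcal L_{H_0}^{n+1}V$ is trivial. Applying Lemma 3.4 $n$ times shows that $\mathcal L_{H_0}V$ is trivial. Hence, if $V$ does not commute with $H_0$, Theorem 1.5 gives $\Gamma_->0$, and (1.6) holds with $m=n$. ∎

*Proof of Theorem 1.6(ii).* The vertices are the words $(\xi_{j-r+1},\dots,\xi_j)\in\{\pm1\}^r$, with root $(1,\dots,1)$. Each arrow appends a new sign. The invariant law is uniform, so the mean Hamiltonian is $H_0$.

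A loop of length $\ell$ corresponds to a sequence with $\xi_j=1$ for $\ell-r<j\le\ell$. Extend it by $1$ for $j>\ell$, and put $g=\nabla^{r-1}\xi$. Then $g_j=0$ for $j\le0$ and for $j\ge\ell$. Since $r\ge3$, $g$ is the second difference of a finitely supported sequence, so $\sum_jg_j=\sum_jjg_j=0$. Its piecewise linear interpolation $g(y)$ therefore satisfies
$$\int_0^\ell g(y)\,dy=\int_0^\ell y\,g(y)\,dy=0. \tag{4.1}$$

In the time variable $y=t/T$, the generator is $T(H_0+g'(y)V)$. Pass to the frame defined by $e^{iTg(y)V}$, which is the identity at $y=0$ and $y=\ell$. There the generator is
$$Te^{iTgV}H_0e^{-iTgV}=TH_0+T^2g\,\mathcal L_VH_0+\tfrac12T^3g^2\,\mathcal L_V^2H_0+O(T^4).$$
In the Dyson series up to order $T^3$, the terms linear in $g$ are combinations of the two integrals in (4.1), and vanish. Hence
$$U_\gamma=e^{-i\ell TH_0}-\frac i2T^3\Big(\int_0^\ell g^2\,dy\Big)\mathcal L_V^2H_0+O(T^4),$$
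and the order is at least $2$.

Now compare a loop with $g\not\equiv0$ to the constant loop of the same length. By (1.3), a positive multiple of $\mathcal L_V^2H_0$ is a linear combination of the $W_a$. If it does not commute with $H_0$, then some $W_a$ does not either, and Theorem 1.5 applies with $m=2$. ∎
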